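# Dark matter and photon associated production at the LHC beyond QCD next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the electroweak next-to-leading order (NLO) corrections to dark matter and photon associated production through the vector and axial-vector operators. This signal has so far been known at NLO only in QCD. We obtain the weak one-loop correction in closed form for any dark matter mass, pair invariant mass and scattering angle. All nonlogarithmic terms are kept, and only terms suppressed by $M_W^2/p_T^2$ are dropped. The result includes an anomalous quark triangle, which distinguishes the two operators. The photonic corrections follow from the QCD ones by a change of couplings. At the central kinematic points that we evaluate, the weak corrections lower the partonic cross sections by 3–6% for $p_T=300$ GeV and by 10–16% for $p_T=1$ TeV. We also show how they change the limits on the new physics scale.

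## I. INTRODUCTION

Dark matter (DM) produced at a collider can be detected only through the particles that recoil against it. A hard photon gives one of the cleanest such signals, and ATLAS and CMS have both searched for it in the full Run 2 data [1,2].

Huang, Li, Wang and Shao [3] computed the QCD next-to-leading order (NLO) corrections to this signal for the vector and axial-vector operators. They found $K$ factors of up to about 1.3, which raise the limits on the new physics (NP) scale by 2–7%. Fox and Williams [4] gave an independent NLO calculation, and QCD NLO predictions were later matched to parton showers for models with $s$-channel mediators [5]. This is still the accuracy in use. The latest CMS analysis [2] simulates the signal at QCD NLO, whereas its main backgrounds also include electroweak (EW) NLO corrections [6]. To our knowledge, the EW corrections to the signal have not been calculated.

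In this paper we calculate them for photon transverse momenta $p_T\gg M_W$, where they are enhanced by Sudakov logarithms. The logarithms are universal [7], but the remaining terms depend on the process, and we obtain both.

The closest earlier work is that of Kühn, Kulesza, Pozzorini and Schulze [8] on $q\bar q\to\gamma g$. Our process differs in two ways. The recoiling system has a mass, which can be much larger than $p_T$. It is also a color singlet, so closed quark loops contribute. We use the EW factorization of Chiu, Fuhrer, Kelley and Manohar [9,10], which was applied to single boson production in Ref. [11], and the one-loop hard function of Ref. [12]. Our main result is Eq. (25).

In Sec. II, we define the operators at the one-loop level. In Sec. III, we give the leading order (LO) cross section. In Sec. IV, we derive the EW corrections, check them and evaluate them. In Sec. V, we discuss their effect on the discovery potential. We conclude in Sec. VI.

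## II. VECTOR AND AXIAL-VECTOR OPERATORS

Let $\chi$ be a Dirac fermion of mass $m$ and a singlet of the standard model (SM) gauge group. We write the operators of Ref. [3] as

$$
\mathcal O=X_\mu\sum_q\bar q\gamma^\mu(c_LP_L+c_RP_R)q,\qquad
\begin{cases}
X_\mu=\dfrac{\kappa}{\Lambda^2}\bar\chi\gamma_\mu\chi,\quad c_R=c_L=1 &(\mathcal O_V),\\[2mm]
X_\mu=\dfrac{\kappa}{\Lambda^2}\bar\chi\gamma_\mu\gamma_5\chi,\quad c_R=-c_L=1&(\mathcal O_A).
\end{cases}\tag{1}
$$

The sum runs over all six flavors, so that $\mathcal O$ is $SU(2)_L$ invariant. Amplitudes are taken to first order in $X_\mu$. The initial quarks are $u,d,s,c$, and we neglect their masses and their mixing with the third generation.

Two conditions complete the definition at one loop.

1. Quark loops mix $\mathcal O$ into $X_\mu\partial_\nu B^{\mu\nu}$ and $X_\mu H^\dagger i\overleftrightarrow{D}^\mu H$ [13]. We set the $\overline{\rm MS}$ coefficients of these operators to zero at a scale $\mu_0$.
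2. The quark current has an EW anomaly. SM gauge invariance requires the anomaly to appear at the $X$ vertex, as in Ref. [14].

We label a chiral quark by $f=q_L,q_R$, with $h_f=-1,+1$. Its charge is $e_q$, its weak isospin is $I_f$, and $Y_f=e_q-I_f$. Its neutral couplings are $g_f^\gamma=ee_q$ and $g_f^Z=e(I_f-s_W^2e_q)/(s_Wc_W)$. We also use $\alpha_1=\alpha/c_W^2$, $\alpha_2=\alpha/s_W^2$ and

$$
\alpha_Z^f=\frac{(g_f^Z)^2}{4\pi},\qquad \alpha_W^{q_L}=\frac{\alpha_2}{2},\qquad \alpha_W^{q_R}=0 .\tag{2}
$$

## III. LEADING ORDER CROSS SECTION

For $q(p_1)+\bar q(p_2)\to\chi\bar\chi(p_X)+\gamma(k)$ we define

$$
s=(p_1+p_2)^2,\quad t=(p_1-k)^2,\quad u=(p_2-k)^2,\quad Q^2=p_X^2=zs .\tag{3}
$$

Then $s+t+u=Q^2$ and $p_T^2=tu/s$. The Born amplitude is $X_\mu\mathcal M_0^\mu$, where

$$
\mathcal M_0^\mu=-c_fee_q\,\bar v\left[\frac{\gamma^\mu(\not p_1-\not k)\not\epsilon^*}{t}+\frac{\not\epsilon^*(\not k-\not p_2)\gamma^\mu}{u}\right]P_f\,u .\tag{4}
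$$

No cut resolves the individual DM momenta, so we integrate over them first:

$$
\frac1{2\pi}\int d\Gamma_2\sum_{\rm spins}X^\mu X^{\nu*}=-\frac{\kappa^2}{\Lambda^4}\,\rho\, g^{\mu\nu}+(p_X^\mu p_X^\nu\text{ terms}),\tag{5}
$$

with $\rho_V=\beta(Q^2+2m^2)/12\pi^2$, $\rho_A=\beta^3Q^2/12\pi^2$ and $\beta^2=1-4m^2/Q^2$.

Since $p_X\cdot\mathcal M_0=0$, the $p_X^\mu p_X^\nu$ terms drop out of the Born cross section. They also drop out of the interference with any one-loop amplitude, even an anomalous one. The polarization sum gives $\sum|\mathcal M_0|^2=4c_f^2e^2e_q^2T$. Each chirality therefore contributes

$$
\frac{d\hat\sigma_f^B}{dQ^2dt}=\frac{\alpha(0)\,e_q^2\,\kappa^2\rho}{4N_c\Lambda^4s^2}\,T,\qquad T=\frac{t^2+u^2+2sQ^2}{tu}\tag{6}
$$

to the averaged cross section. The DM mass enters only through $\rho$, so the relative corrections at fixed $Q^2$ are independent of $m$.

## IV. ELECTROWEAK NLO CORRECTIONS FOR THE VECTOR AND AXIAL-VECTOR OPERATORS

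The $\mathcal O(\alpha)$ corrections form four gauge-invariant sets: $W$ and $Z$ exchange on the open quark line, two-point quark loops, three-point quark loops, and photonic corrections.

### A. Weak corrections to the quark line

All of $s$, $|t|$, $|u|$ and $s-Q^2$ are at least $p_T^2$. For $p_T\gg M_W$, the correction is therefore the sum of a hard part, computed in the unbroken theory, and a soft and collinear part at the weak scale [9].

**Hard part.** Consider $q\bar q\to X+{}$gauge boson in a massless gauge theory with coupling $\alpha_g$, where $X$ is a singlet. The known one-loop squared amplitude [12], with its poles subtracted in the $\overline{\rm MS}$ scheme and divided by the Born term, can be arranged as

$$
1+\frac{\alpha_g}{2\pi}\left\{C_F\left[-L_s^2+3L_s+f_A-\frac92+\frac{5\pi^2}{6}\right]+\frac{C_A}{2}\left[-L_T^2+f_N+\frac{\pi^2}{6}\right]\right\}.\tag{7}
$$

Here $L_s=\ln(s/\mu^2)$, $L_T=\ln(p_T^2/\mu^2)$ and, with $\ell=\ln(s/Q^2)$,

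$$
\begin{aligned}
f_A={}&\frac{\pi^2}{3}-\frac72-3\ell+\frac{2S}{T}\\
&+\frac1T\left[\frac{s}{s+u}+\frac{s+u}{t}+\frac{4s^2+2st+4su+tu}{(s+u)^2}\ln\frac{-t}{Q^2}+(t\leftrightarrow u)\right],\\[1mm]
f_N={}&2\ell\ln\frac{Q^2}{p_T^2}-\frac{2S}{T}\\
&+\left[\ln^2\frac{Q^2-t}{Q^2}+2\,{\rm Li}_2\!\left(\frac{Q^2}{Q^2-t}\right)+\frac{2t}{T(s+u)}\ln\frac{-t}{Q^2}+(t\leftrightarrow u)\right],
\end{aligned}\tag{8}
$$

where

$$
\begin{aligned}
S&=2\ell\left[\frac{s^2}{(t+u)^2}+\frac{2s}{t+u}\right]-\frac{Q^2(t^2+u^2)}{tu(t+u)}-\left[\frac{s^2+(s+u)^2}{tu}R(t)+(t\leftrightarrow u)\right],\\
R(t)&=\frac{\ell^2}{2}-\frac12\ln^2\frac{Q^2-t}{Q^2}+\ell\ln\frac{-t}{s-Q^2}+{\rm Li}_2(z)-{\rm Li}_2\!\left(\frac{Q^2}{Q^2-t}\right).
\end{aligned}\tag{9}
$$

Equation (7) holds for each chirality separately. The reason is that the parity-odd part of the trace vanishes when only three momenta are independent.

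The photon is emitted as a $B$ or a $W^3$, with weights $Y_f/e_q$ and $I_f/e_q$ in the Born amplitude. For both components, $\alpha_gC_F$ becomes the EW Casimir $\alpha e_q^2+\alpha_Z^f+\alpha_W^f$. Its first term belongs to Sec. IV C. The factor $\alpha_gC_A$ becomes $0$ for $B$ and $2\alpha_2$ for $W^3$. Thus

$$
\delta_f^{\rm hard}=\sum_{V=W,Z}\frac{\alpha_V^f}{2\pi}\left[-L_s^2+3L_s+f_A-\frac92+\frac{5\pi^2}{6}\right]+\frac{\alpha_2}{2\pi}\frac{I_f}{e_q}\left[-L_T^2+f_N+\frac{\pi^2}{6}\right].\tag{10}
$$

**Soft and collinear part.** Let $L_V=\ln(M_V^2/\mu^2)$, and let $L_E=\ln(2E/\mu)$ for a particle of energy $E$. The collinear corrections to the amplitude are [10]

$$
\begin{aligned}
D_f&=\sum_{V=W,Z}\frac{\alpha_V^f}{4\pi}\left[2L_VL_E-\frac{L_V^2}{2}-\frac32L_V+\frac94-\frac{5\pi^2}{12}\right],\\
D_{B\to\gamma}&=\tfrac12\delta\mathcal R_\gamma-\frac{s_W}{c_W}\mathcal R_{Z\gamma},\\
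D_{W^3\to\gamma}&=\frac{\alpha_2}{2\pi}\left[2L_WL_E-\frac{L_W^2}{2}-L_W+1-\frac{5\pi^2}{12}+f_S(0,1)\right]+\tfrac12\delta\mathcal R_\gamma+\frac{c_W}{s_W}\mathcal R_{Z\gamma}.
\end{aligned}\tag{11}
$$

Here $f_S(0,1)=\pi^2/3-1$, and $\delta\mathcal R_\gamma$ is the correction to the photon residue. The $\gamma Z$ mixing at zero momentum is $\mathcal R_{Z\gamma}=s_Wc_W(\alpha_2/2\pi)L_W$ [10,15].

By the Ward identity for charge renormalization [15], $D_{B\to\gamma}$ together with the light-fermion part of the photon residue converts $e(\mu)$ into $e(0)$. This is why $\alpha(0)$ appears in Eq. (6). The $W^3$ component is left with

$$
D_{W^3\to\gamma}-D_{B\to\gamma}=\frac{\alpha_2}{2\pi}\left[2L_WL_E-\frac{L_W^2}{2}-\frac{\pi^2}{12}\right].\tag{12}
$$

Soft exchange of a boson $V$ with coupling $\alpha_g$ completes the $L_E$ terms to the invariant form [9]

$$
\frac{\alpha_g}{4\pi}L_V\sum_{i<j}(-2\,\mathbf T_i\cdot\mathbf T_j)\ln\frac{-s_{ij}-i0}{\mu^2},\qquad s_{ij}=s,t,u .\tag{13}
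$$

The $Z$ connects only the two quarks, for which $-2\alpha_g\mathbf T_1\cdot\mathbf T_2=2\alpha_Z^f$. For $W^\pm$ exchange we take the $SU(2)$ product and remove its third component. The weights of the $s,t,u$ terms are then $(1,0,0)$ for the $B$ component of a left-handed quark, and $(-1,2,2)$ for the $W^3$ component. The difference of these two sums has real part $2L_T$.

Adding Eqs. (11)–(13) and taking twice the real part, we get

$$
\begin{aligned}
\delta_f^{\rm sc}={}&\sum_{V=W,Z}\frac{\alpha_V^f}{2\pi}\left[2L_VL_s-L_V^2-3L_V+\frac92-\frac{5\pi^2}{6}\right]\\
&+\frac{\alpha_2}{2\pi}\frac{I_f}{e_q}\left[2L_WL_T-L_W^2-\frac{\pi^2}{6}\right].
\end{aligned}\tag{14}
$$

The scale $\mu$ cancels in the sum of Eqs. (10) and (14):

$$
\delta_f^{\rm line}=\sum_{V=W,Z}\frac{\alpha_V^f}{2\pi}\left[-\ln^2\frac{s}{M_V^2}+3\ln\frac{s}{M_V^2}+f_A\right]+\frac{\alpha_2}{2\pi}\frac{I_f}{e_q}\left[-\ln^2\frac{p_T^2}{M_W^2}+f_N\right].\tag{15}
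$$

### B. Closed quark loops

In this subsection $V=\gamma,Z$, and we keep all masses. We write the vertices of a loop quark $j$ as $\gamma^\mu(v+a\gamma_5)$, so that $v_X,a_X=(c_R\pm c_L)/2$ and $v_j^V,a_j^V=(g_{j_R}^V\pm g_{j_L}^V)/2$.

**Two-point loops.** The process $q\bar q\to\gamma V^*$ is followed by the transition $V^*\to X$. The standard transverse self-energy [15], with one vertex replaced by $X$, is

$$
\begin{aligned}
\Sigma_V=\frac{N_c}{12\pi^2}\sum_j\Big\{&(v_Xv_j^V+a_Xa_j^V)\Big[(Q^2+2m_j^2)B_j(Q^2)-2m_j^2B_j(0)-\frac{Q^2}{3}\Big]\\
&-6a_Xa_j^Vm_j^2B_j(Q^2)\Big\}.
\end{aligned}\tag{16}
$$

By the first condition of Sec. II, $B_j(p^2)=-\int_0^1dx\,\ln[(m_j^2-x(1-x)p^2-i0)/\mu_0^2]$. The longitudinal part vanishes against the conserved quark current. These diagrams thus only shift $c_f$, and give

$$
\delta_f^{\rm mix}=-\frac{2}{c_f}\sum_{V=\gamma,Z}g_f^V\,{\rm Re}\,\frac{\Sigma_V}{Q^2-M_V^2}.\tag{17}
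$$

For light DM, the $Z$ width must be kept near $Q=M_Z$.

**Three-point loops.** These give $q\bar q\to V^*\to X\gamma$. By charge conjugation, only terms with exactly one axial vertex survive, and the two loop orientations are equal. The loop is Rosenberg's triangle, which also occurs in $Z$+jet production [16]. We derive the form that we need in order to fix its sign.

Take vertices $a\gamma^\lambda\gamma_5$, $v\gamma^\nu$ and $ee_j\!\not\epsilon$, with incoming momenta $p_A$, $p_V$ and $k$, where $k^2=\epsilon\cdot k=0$. Define

$$
E(a,b,c,d)=\tfrac14{\rm Tr}[\gamma_5\not a\not b\not c\not d],\qquad n^\sigma=E(p_V,\epsilon,k,\sigma).
$$

We introduce Feynman parameters $x,y$ and $w=1-x-y$. The propagators then carry momenta $l+r_i$, with $r_1=yp_A-xp_V$, $r_2=r_1+p_V$ and $r_3=r_2+k$. The denominator is $(l^2+\Delta)^3$, where $\Delta=w(xp_V^2+yp_A^2)-m_j^2+i0$. The Schouten identity gives

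$$
{\rm Tr}[\gamma^\lambda\gamma_5\not r_3\not\epsilon\not r_2\gamma^\nu\not r_1]=8w\,(x\,p_V^\nu n^\lambda-y\,p_A^\lambda n^\nu)+\dots\tag{18}
$$

The omitted terms, and all terms containing $l$ or $m_j$, are multiples of $E(\lambda,\nu,\epsilon,k)$ and $E(\lambda,\nu,\epsilon,p_V)$. The photon Ward identity removes the second structure. Conservation at the vector vertex fixes the coefficient of the first to be $8wx\,p_V^2$.

The loop integral of each orientation supplies $(i/16\pi^2)\int dx\,dy/\Delta$. The effective vertex is therefore $i\Gamma^{\lambda\nu}$, with

$$
\Gamma^{\lambda\nu}=\frac{N_c\,ee_j\,av}{2\pi^2}\,G_j(p_V^2,p_A^2)\,E(\lambda,\nu,\epsilon,k),\qquad
G_j=2\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{wx\,p_V^2}{\Delta}.\tag{19}
$$

We have dropped the terms proportional to $p_V^\nu$ and $p_A^\lambda$, which vanish against conserved currents. For $m_j=0$ and $r=p_V^2/p_A^2$, one finds $G_j=r(r-1-\ln r)/(r-1)^2$.

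With the dropped terms restored, the divergence at the axial vertex is proportional to

$$
G_j(p_V^2,p_A^2)+G_j(p_A^2,p_V^2)=1+2m_j^2\int\frac{dx\,dy}{\Delta}.
$$

The first term is the anomaly. When the axial vertex belongs to the $Z$, the second condition of Sec. II moves the anomaly to the $X$ vertex, which replaces $G_j$ by $G_j-1$. For an outgoing photon the amplitude is then

$$
\begin{aligned}
\mathcal M_\triangle^\mu&=\frac{e}{2\pi^2}\sum_{V=\gamma,Z}\frac{g_f^V\tau_V}{s-M_V^2}\,E(\sigma,\mu,\epsilon^*,k)\,\bar v\gamma_\sigma P_fu,\\
\tau_V&=N_c\sum_je_j\left\{a_Xv_j^VG_j(s,Q^2)+v_Xa_j^V\left[1-G_j(Q^2,s)\right]\right\}.
\end{aligned}\tag{20}
$$

In the interference with Eq. (4), only the totally antisymmetric product of the three Born matrices contributes. With $b=(p_1-k)/t+(p_2-k)/u$, we find

$$
\begin{aligned}
&E(\sigma,\mu,\nu,k)\,{\rm Tr}\left[\not p_2\gamma_\sigma P_f\not p_1\left(\frac{\gamma_\nu(\not p_1-\not k)\gamma_\mu}{t}+\frac{\gamma_\mu(\not k-\not p_2)\gamma_\nu}{u}\right)\right]\\
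&\quad=-4h_f\left[(b\cdot p_2)(k\cdot p_1)+(b\cdot p_1)(k\cdot p_2)+\frac s2\,b\cdot k\right]=2h_f(s+Q^2).
\end{aligned}\tag{21}
$$

The tensor $E$ appears twice, so the sign convention for $\epsilon^{\mu\nu\rho\sigma}$ does not matter. Dividing by the Born term gives

$$
\delta_f^{\triangle}=-\frac{h_f\,(s+Q^2)}{2\pi^2c_fe_qT}\sum_{V=\gamma,Z}\frac{g_f^V\,{\rm Re}\,\tau_V}{s-M_V^2}.\tag{22}
$$

For $Q\gg m_t$, we can use $\sum_Vg_f^Vg_{f'}^V=4\pi(\alpha_1Y_fY_{f'}+\alpha_2I_fI_{f'})$ and sum over the three generations. Equations (17) and (22) become

$$
\delta_f^{\rm mix}=\frac{\alpha_1}{\pi}\,Y_f\,\frac{c_L+c_R}{c_f}\left(\ln\frac{Q^2}{\mu_0^2}-\frac53\right),\tag{23}
$$

$$
\delta_f^{\triangle}=-h_f\,\frac{\alpha_1Y_f(10c_R-c_L)-9\alpha_2I_fc_L}{2\pi\,c_fe_q\,T}\;\frac{1+z}{1-z}\left(1+\frac{z\ln z}{1-z}\right).\tag{24}
$$

The logarithm in Eq. (23) is the hypercharge mixing studied in Ref. [13].

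### C. Photonic corrections and the total cross section

The QCD NLO diagrams of Ref. [3] contain no three-gluon vertex and no closed loop. Replacing the gluon by a photon therefore gives exactly the photonic diagrams. The correction $d\sigma^{\rm QED}$ follows from the QCD one, including its collinear counterterms, by two substitutions:

- in the $q\bar q$ channel, $\alpha_sC_F\to\alpha e_q^2$;
- in the $qg$ and $\bar qg$ channels, $\alpha_sT_FG_{g/p}\to\alpha e_q^2N_cG_{\gamma/p}$.

Here $G_{a/p}$ are parton distribution functions (PDFs) that include QED evolution. The two-photon final state carries a factor $1/2$, and either photon may pass the selection. The smooth-cone isolation [17] used in Ref. [3] removes the fragmentation contribution. The infrared poles cancel as they do in QCD.

The cross section at NLO in both QCD and the EW theory is

$$
\boxed{\begin{aligned}
d\sigma={}&d\sigma^{\rm NLO}_{\rm QCD}+d\sigma^{\rm QED}\\
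&+\sum_q\int dx_1dx_2\left[G_{q/p}(x_1)G_{\bar q/p}(x_2)+(x_1\leftrightarrow x_2)\right]\sum_{f=q_L,q_R}d\hat\sigma_f^B\,\delta_f,\\
\delta_f={}&\delta_f^{\rm line}+\delta_f^{\rm mix}+\delta_f^{\triangle}.
\end{aligned}}\tag{25}
$$

The three terms of $\delta_f$ are given in Eqs. (15), (17) and (22). The last two are exact. The first omits terms of order $\alpha M_W^2/p_T^2$, up to logarithms. It is the same for $\mathcal O_V$ and $\mathcal O_A$, so only the closed loops distinguish the relative corrections to the two operators at fixed $Q^2$.

An $s$-channel mediator multiplies $\rho$ by a function of $Q^2$. The same $\delta_f$ therefore applies to the simplified models of Refs. [1,2], provided that they obey the two conditions of Sec. II. Corrections to the mediator width must be included separately.

### D. Checks

Besides the cancellation of $\mu$, Eq. (15) can be tested at both ends of the range of $z$.

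For $z\to1$ the photon is soft, and $f_A\to\pi^2/3-7/2$. The first term of Eq. (15) then equals twice the real part of the known massive Sudakov form factor,

$$
-\frac{\alpha_V^f}{4\pi}\left(L^2-3L+\frac72+\frac{2\pi^2}{3}\right),\qquad L=\ln\frac{-s-i0}{M_V^2}.
$$

For $z\to0$ all logarithms of $Q^2$ cancel. With $l_t=\ln(-t/s)$,

$$
\begin{aligned}
f_A&\to\frac{\pi^2}{3}-\frac52+\frac1T\left[\left(2+\frac{3u}{t}\right)l_t+\frac{s^2+t^2}{tu}\,l_t^2+(t\leftrightarrow u)\right],\\
f_N&\to l_t^2-\frac1T\left(2l_t+\frac{s^2+t^2}{tu}\,l_t^2\right)+(t\leftrightarrow u).
\end{aligned}\tag{26}
$$

In this limit the open-line diagrams are those of $q\bar q\to\gamma g$, which Ref. [8] calculated directly with massive $W$ and $Z$ bosons. We take their inputs, $\alpha=1/137.0$, $M_W=80.39$ GeV and $M_Z=91.19$ GeV, and set $\sqrt s=1$ TeV. The chirality average of Eq. (15) is then

- $-4.432\%$ for $u\bar u$ at $\cos\theta=0$,
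- $-4.170\%$ for $u\bar u$ at $\cos\theta=0.5$,
- $-7.177\%$ for $d\bar d$ at $\cos\theta=0$.

Their high-energy values, obtained by combining the NLO/LO and NNLL/NLO columns of their Table 1, agree with these in every digit shown.

The same table gives the size of the omitted power corrections at $z=0$. They are 0.4–0.7% of the cross section at $p_T=250$ GeV and 0.1–0.2% at $p_T=1$ TeV.

### E. Numerical results

We evaluate the formulas at $t=u$, where $p_T=\sqrt s\,(1-z)/2$. Equation (8) gives

$$
(f_A,f_N)=(-0.05,\,1.26),\quad(0.58,\,3.19),\quad(0.66,\,5.07)\qquad\text{for } z=\tfrac14,\ \tfrac12,\ \tfrac34 .\tag{27}
$$

We set $M_W=80.4$ GeV, $M_Z=91.2$ GeV, $s_W^2=0.223$ and $\alpha_2=0.0339$. For the closed loops we use Eqs. (23) and (24) with $\mu_0=Q$. Table I shows the results, averaged over the two chiralities.

**TABLE I.** Weak corrections to the partonic cross section at $t=u$, in percent. Each pair of entries refers to the $u\bar u$ and $d\bar d$ channels. The values hold for any $m<Q/2$.

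| $p_T$ [GeV] | $z$ | $Q$ [GeV] | $\delta^{\rm line}$ | Total, $\mathcal O_V$ | Total, $\mathcal O_A$ |
|---|---|---|---|---|---|
| 300 | 1/2 | 849 | −3.0, −3.9 | −3.5, −4.0 | −3.1, −4.1 |
| 300 | 3/4 | 2078 | −4.9, −5.6 | −5.4, −5.6 | −4.9, −5.6 |
| 600 | 1/4 | 800 | −6.2, −9.5 | −7.0, −10.1 | −6.7, −10.1 |
| 600 | 1/2 | 1697 | −7.2, −10.1 | −7.7, −10.3 | −7.3, −10.3 |
| 1000 | 1/4 | 1333 | −10.0, −15.2 | −10.8, −15.9 | −10.4, −15.9 |
| 1000 | 1/2 | 2828 | −11.2, −16.2 | −11.8, −16.3 | −11.4, −16.4 |

At these points the corrections are negative and grow with both $p_T$ and $Q$. They soften the photon spectrum, and for heavy DM they act against the positive QCD corrections of Ref. [3].

The terms beyond the Sudakov logarithms matter at the percent level. In the $d\bar d$ channel, $f_A$ and $f_N$ contribute $+2.2\%$ at $z=3/4$, and the triangle contributes $-0.8\%$ for $\mathcal O_V$ at $z=1/4$.

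## V. DISCOVERY POTENTIAL

Let $\bar\delta$ be the average of $\delta_f$ over a signal region, weighted by the LO cross section. Up to terms of order $\alpha\alpha_s$, the weak corrections multiply the signal by $1+\bar\delta$.

The signal scales as $\Lambda^{-4}$. At fixed background, the lower limit on the NP scale and the integrated luminosity needed for a given $S/\sqrt B$ therefore change as

$$
\Lambda_{\min}\to(1+\bar\delta)^{1/4}\,\Lambda_{\min},\qquad \mathcal L\to\frac{\mathcal L}{(1+\bar\delta)^2}.\tag{28}
$$

For $p_T$ between 600 GeV and 1 TeV, the totals in Table I range from about $-7\%$ to $-16\%$. A value of $\bar\delta$ in this range lowers $\Lambda_{\min}$ by 2–4% and raises the luminosity needed for a $5\sigma$ discovery by 16–42%. The shift in $\Lambda_{\min}$ is comparable in size, and opposite in sign, to the QCD shifts found in Ref. [3] at 7 TeV.

These figures indicate the size of the effect and are not new exclusion limits. A limit requires integrating Eq. (25) with PDFs and the cuts of a specific analysis, which we have not done.

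## VI. CONCLUSION

We have extended the prediction for DM and photon associated production from QCD NLO to NLO in both QCD and the EW theory, for $p_T\gg M_W$. The weak correction is given in closed form for both operators and any DM mass, and it can be applied as a weight to existing calculations. Its open-line part reproduces the known $\gamma$+jet result when the pair mass vanishes. The closed quark loops have no counterpart in that process. At the points evaluated, the weak correction reaches $-10\%$ to $-16\%$ for $p_T=1$ TeV.

Equation (25) should not be used for $p_T$ close to $M_W$. It does not include second-order QCD, EW or mixed corrections, or the emission of real $W$ and $Z$ bosons.

## References

[1] ATLAS Collaboration, arXiv:2011.05259.

[2] CMS Collaboration, Phys. Rev. D **113**, 072020 (2026), arXiv:2511.17310.

[3] F. P. Huang, C. S. Li, J. Wang and D. Y. Shao, arXiv:1210.0195.

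[4] P. J. Fox and C. Williams, arXiv:1211.6390.

[5] M. Backović, M. Krämer, F. Maltoni, A. Martini, K. Mawatari and M. Pellen, arXiv:1508.05327.

[6] A. Denner, S. Dittmaier, M. Hecht and C. Pasold, arXiv:1510.08742.

[7] A. Denner and S. Pozzorini, arXiv:hep-ph/0010201.

[8] J. H. Kühn, A. Kulesza, S. Pozzorini and M. Schulze, arXiv:hep-ph/0508253.

[9] J.-y. Chiu, A. Fuhrer, R. Kelley and A. V. Manohar, arXiv:0909.0012.

[10] J.-y. Chiu, A. Fuhrer, R. Kelley and A. V. Manohar, arXiv:0909.0947, Sec. III B.

[11] T. Becher and X. Garcia i Tormo, arXiv:1305.4202.

[12] T. Becher, C. Lorentzen and M. D. Schwartz, arXiv:1206.6115, Appendix A. The crossed one-loop result is due to R. K. Ellis, D. A. Ross and A. E. Terrano, Nucl. Phys. B **178**, 421 (1981).

[13] A. Crivellin, F. D'Eramo and M. Procura, arXiv:1402.1173; F. D'Eramo and M. Procura, arXiv:1411.3342.

[14] J. A. Dror, R. Lasenby and M. Pospelov, arXiv:1705.06726; A. Ismail, A. Katz and D. Racco, arXiv:1707.00709.

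[15] A. Denner, Fortsch. Phys. **41**, 307 (1993). The $Z$ field there has the opposite sign to that of Ref. [10].

[16] L. Rosenberg, Phys. Rev. **129**, 2786 (1963); R. J. Gonsalves, C. M. Hung and J. Pawlowski, Phys. Rev. D **46**, 4930 (1992).

[17] S. Frixione, arXiv:hep-ph/9801442.
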